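\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}

\begin{document}

\title[Derived Bernstein centres]{Derived Bernstein centres and Aubert duality\\
for reductive $p$-adic groups}
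\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centre of a Bernstein block of a reductive $p$-adic group is the degree zero part of the
Hochschild cohomology of that block. We study this cohomology in all degrees.

Modulo torsion, it is the algebra of polyvector fields on the Bernstein variety that are
logarithmic along the reducibility divisor, and the torsion is a direct summand. The entire
cohomology is the abutment of a spectral sequence built from differential forms on the space of
irreducible representations fixed by the Aubert involution. We count those representations and
deduce that torsion does occur, already for $GL_4$.

There are no restrictions on the group or on the residual characteristic. The main tool is an
excision principle for the Hochschild homology of algebras of finite global dimension, which
comes from algebraic K-theory.
\end{abstract}
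\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field, and let
$\Rep (G)^{\mf s}$ be the block of smooth complex representations attached to a supercuspidal
representation of a Levi subgroup $M$. Bernstein identified the centre of this category with
the ring $Z$ of regular functions on the variety $Y$ of cuspidal supports \cite{BeDe}. That ring
is the degree zero part of a graded commutative algebra, the \emph{derived Bernstein centre}
\[
HH^* (\mf s) = \Ext^*_{G \times G} \big( \mc H (G)^{\mf s}, \mc H (G)^{\mf s} \big) .
\]
It acts on all Ext-groups in the block. In degree one it consists of the infinitesimal
autoequivalences of $\Rep (G)^{\mf s}$, and in degree two of the first order deformations.
One would like to know:
\begin{itemize}
\item What takes the place of Bernstein's theorem in positive degrees?
\item Which infinitesimal symmetries of $Y$ lift to the category?
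\item Which irreducible representations govern $HH^* (\mf s)$?
\end{itemize}

The block itself is well understood. Solleveld \cite{Sol1} described it locally over $Y$ by
twisted graded Hecke algebras, and the recent preprints \cite{Typ1,Typ2} describe it globally by
types. Its homological invariants are known as well. Periodic cyclic homology can be computed
stratum by stratum on the space of irreducible representations \cite{KNS,BaNi}, and Hochschild
homology was determined in \cite{Sol2} by evaluating it on families of representations.

These methods do not apply directly to cohomology, which is not functorial for algebra
homomorphisms. For instance, it changes already in degree zero when one passes to the asymptotic
Hecke algebra \cite[\S 5.1.1]{Daw}. For graded centres with coefficients in characteristic $p$ we
refer to \cite{ScSo}. With complex coefficients we know of no earlier description in positive
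degrees for general $G$.\\

\textbf{Main results.}\\
Write $Y = \mc O / W$, where $\mc O$ is a complex torus of supercuspidal $M$-representations, of
dimension $d$, and $W$ is a finite group. The \emph{reducibility divisor} $D \subset Y$ is the
image of the poles of Harish-Chandra's function $\mu$, together with those mirrors of reflections
in $W$ on which $\mu$ does not vanish. Let $\mc T^n (Y,D)$ be the module of rational $n$-vector
fields on $Y$ that lie in $\bigwedge^n T_Y (-\log D)$ away from a subset of codimension two.

\begin{thmintro}\label{thm:A}
\textup{(see Theorem \ref{thm:5.2})} \\
There is a canonical surjective homomorphism of graded $Z$-algebras
\[
HH^* (\mf s) \longrightarrow \mc T^* (Y,D) .
\]
Its kernel is the $Z$-torsion submodule. This submodule is a direct summand, it is supported in
codimension at least two, and it vanishes in degrees 0 and 1.
\end{thmintro}

Thus the derived centre modulo torsion can be read off from $W$ and the Plancherel density.
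A derivation of $Z$ lifts to the block if and only if it is tangent to $D$, and the lift is then
unique up to inner derivations. The block has nontrivial first order deformations if and only if
$d \geq 2$. The substance of Theorem \ref{thm:A} is the surjectivity: $Y$ and $D$ are usually
singular, and their singularities impose no further conditions.

The torsion is controlled by the Aubert involution $\pi \mapsto \hat \pi$ \cite{Aub}. We call an
irreducible $\pi$ \emph{self-dual} if $\hat \pi \cong \pi$. Fix a small compact open subgroup
$K \subset G$. We will see that the self-dual representations in the block with $\dim \pi^K = r$
form a variety $X_r$, with an \'etale double cover $\hat X_r$. We write $H^q_c (\hat X_r,\Omega^p)$
for the cohomology of $p$-forms with supports proper over $Y$, as defined in Section
\ref{sec:notations}. A superscript $-$ indicates the $(-1)$-eigenspace of the deck transformation.

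\begin{thmintro}\label{thm:B}
\textup{(see Theorem \ref{thm:5.3})} \\
There is a convergent spectral sequence of finitely generated $Z$-modules
\[
E_1^{r,n} = \bigoplus\nolimits_p H_c^{p+n-d} (\hat X_r, \Omega^p)^-
\; \Longrightarrow \; HH^n (\mf s) ,
\]
where $r$ is the filtration index and $n$ is the total degree.
\end{thmintro}

So Hochschild homology sees all irreducible representations, whereas Hochschild cohomology is
assembled from the self-dual ones alone. It is therefore useful to count them. For $y \in Y$, let
$n(y)$ be the number of self-dual irreducible representations with cuspidal support $y$. In the
rational Grothendieck group of representations with that cuspidal support, let $F^j_y$ be the span
of those induced from Levi subgroups whose centre has split rank at least $j$.

\begin{thmintro}\label{thm:C}
\textup{(see Theorems \ref{thm:6.1} and \ref{thm:6.2})} \\
For every $y \in Y$,
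\[
n(y) = \sum\nolimits_j (-1)^{d-j} \dim (F^j_y / F^{j+1}_y) .
\]
The fibre at $y$ of the torsion submodule of $HH^d (\mf s)$ has dimension at least $n(y) - 1$,
and at least $n(y)$ if $y \in D$.
\end{thmintro}

For general linear groups this gives a product formula for the number of fixed points of the
Zelevinsky involution. It shows that the Iwahori block of $GL_4$ has torsion, and that the number
of generators of the torsion is unbounded as the rank grows.

Let us be clear about what is left open. Theorem \ref{thm:A} is a complete answer modulo torsion.
For the torsion itself we fall short of a closed formula: we determine neither the differentials
in Theorem \ref{thm:B} nor the products of torsion classes.

The proofs start from the fact that Aubert duality is the Serre functor of the block
\cite{ScSt,BBK,NoPr}. We show that $\mu$ trivializes the square of that functor. Then the canonical
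cover construction of Stafford and Van den Bergh \cite{SVdB} turns $HH^* (\mf s)$ into the odd part
of the Hochschild homology of a larger algebra. For that algebra we have no Langlands
classification, and we use the following general result instead.

\begin{thmintro}\label{thm:D}
\textup{(see Theorem \ref{thm:2.3})} \\
Let $A$ be a $\overline{\Q}$-algebra of finite global dimension, finite over a finitely generated
central subalgebra. Let $U_r$ be the variety of its simple modules of dimension $r$. There is a
convergent spectral sequence
\[
\bigoplus\nolimits_p H_c^{p-n} (U_r,\Omega^p) \; \Longrightarrow \; HH_n (A) .
\]
\end{thmintro}

The filtration behind Theorem \ref{thm:D} is that of Kazhdan, Nistor and Schneider \cite{KNS}. Their
argument for periodic cyclic homology needs excision and invariance under nilpotent extensions,
and Hochschild homology has neither property. However, on algebras of finite global dimension it
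agrees with a piece of infinitesimal K-theory, which has both. For commutative rings this
comparison is due to Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHW,CHWW}. Our contribution
here is to apply it to noncommutative orders. Together with the extension theorem of Kebekus and
Schnell \cite{KeSc}, it also yields the surjectivity in Theorem \ref{thm:A}.\\

\textbf{Structure of the paper.}\\
Sections \ref{sec:excision} and \ref{sec:orders} are purely algebraic. The first proves Theorem
\ref{thm:D}, and the second determines the Hochschild homology of a homologically homogeneous order
modulo torsion. In Section \ref{sec:blocks} we put Bernstein blocks in that framework and construct
the double cover. Theorems \ref{thm:A} and \ref{thm:B} follow in Section \ref{sec:centre}.
Section \ref{sec:selfdual} treats the self-dual representations.

\section{Notations}
\label{sec:notations}

\noindent
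$G$: the group of rational points of a connected reductive group over a non-archimedean local field\\
$\mf s = [M,\sigma]_G$: an inertial equivalence class\\
$\mc O$: the set of unramified twists of $\sigma$, a complex torus of dimension $d$\\
$W$: the stabilizer of $\mc O$ in $N_G (M)/M$\\
$Y = \mc O / W$ and $Z = \C [Y]$\\
$A_L$: the maximal split central torus of a Levi subgroup $L$, so that $d = \dim A_M$\\
$i_L^G, r_L^G$: normalized parabolic induction and restriction\\
$K$: a compact open subgroup such that $V \mapsto V^K$ is an equivalence from $\Rep (G)^{\mf s}$ to
the category of left modules over $H = \mc H (G,K)^{\mf s}$, see \cite{BeDe}\\
$k$: the algebraic closure of $\Q$ in $\C$\\

By Morita invariance $HH^* (\mf s) = HH^* (H)$. A \emph{mirror} is a prime divisor in $\mc O$ that is
fixed pointwise by a nontrivial element of $W$. Such an element is a reflection.

Let $R$ be a finitely generated commutative algebra over $k$ or $\C$, and let $U$ be a separated
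$R$-scheme of finite type. Embed $U$ as an open subscheme in a proper $R$-scheme $T$, and put
\[
H^q_c (U,\Omega^p) = H^q_\cdh (T, T \setminus U; \Omega^p) .
\]
By descent for abstract blow-ups this is independent of $T$. If $T$ is smooth and
$E = T \setminus U$ is a divisor with normal crossings, it equals $H^q (T,\Omega^p_T (\log E)(-E))$.
These groups are finitely generated over $R$, they commute with the extension from $k$ to $\C$, and a
closed subset of $U$ gives rise to a long exact sequence. For background we refer to \cite{HuJo}.

\section{Excision for algebras of finite global dimension}
\label{sec:excision}

In this section algebras are $k$-algebras, possibly without unit. Since $k$ is algebraic over $\Q$,
Hochschild homology and differential forms over $k$ agree with those over $\Q$.

\subsection{A substitute for Hochschild homology} \

Let $K^{\inf}$ be the homotopy fibre of the Chern character from nonconnective algebraic K-theory
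to negative cyclic homology $HN$. It is Morita invariant. We use three theorems about it, which we
only need after tensoring with $\Q$.
\begin{itemize}
\item It turns extensions of algebras into fibration sequences \cite{Cor}.
\item It vanishes on nilpotent algebras \cite{Goo2}.
\item It satisfies cdh descent on $k$-schemes of finite type \cite[Theorem 4.6]{CHSW}.
\end{itemize}
For a functor $\Phi$, let $N\Phi (A)$ be the cokernel of the split injection
$\Phi (A) \to \Phi (A[x])$. If $A$ is an algebra over a commutative ring $R$ and $z \in R$, the
substitution $x \mapsto z x$ induces an endomorphism $[z]$ of $N\Phi (A)$. We let a variable $u$ act
as $[2]$ and we define
\[
e_n (A) = NK^{\inf}_n (A) \otimes_{\Z [u]} \Q [u]_{(u-2)} .
\]

\begin{lem}\label{lem:2.1}
\enuma{
\item An extension of algebras yields a long exact sequence for $e_*$. The functor $e_*$ vanishes on
nilpotent algebras and it sends the corner embeddings $A \to M_N (A)$ to isomorphisms.
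\item For unital $A$ there is a natural map $HH_n (A) \to e_n (A)$. It is bijective if $A$ is
noetherian of finite global dimension.
\item Let $C$ be a finitely generated commutative unital algebra and $I \subset C$ an ideal.
There is a natural isomorphism
\[
e_n (I) \cong \bigoplus\nolimits_p H^{p-n}_\cdh (\Spec C, V(I); \Omega^p) .
\]
For $I = C$ smooth, it is the Hochschild--Kostant--Rosenberg isomorphism.
\item For $R$-algebras, the maps in (b) and (c) match $[z]$ with multiplication by $z \in R$.
}
\end{lem}
\begin{proof}
(a) This follows from the above theorems, because $\Q [u]_{(u-2)}$ is flat over $\Z [u]$.\\
(b) Periodic cyclic homology is homotopy invariant \cite{Goo1}, so $NHN_{n+1} (A) \cong NHC_n (A)$.
Hence there is an exact sequence
\begin{equation}\label{eq:2.1}
NK_{n+1} (A) \to NHC_n (A) \to NK^{\inf}_n (A) \to NK_n (A) .
\end{equation}
Its outer terms vanish when $A$ is noetherian of finite global dimension \cite{Qui}.

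The group $NHC_n (A)$ is graded by the degree $m \geq 1$ in $x$, and $u$ acts as $2^m$ in degree $m$.
Our localization therefore retains exactly the part with $m = 1$. In Connes' complex a chain of
degree one in $x$ can be rotated, in a unique way, to the form
$a_0 x \otimes a_1 \otimes \cdots \otimes a_n$. This identifies the part with $m = 1$ with the
Hochschild complex of $A$.\\
(c) The middle map in \eqref{eq:2.1} comes from a natural map of spectra, which is an equivalence on
smooth affine schemes. Its target satisfies cdh descent, and every scheme is cdh-locally smooth.
So the target is the cdh hypercohomology of $NHC$. Hypercohomology commutes with the direct sum over
$m$, hence $e_n (C)$ is the cdh hypercohomology of the Hochschild complex. By the Hodge decomposition,
that complex is cdh-locally $\bigoplus_p \Omega^p [p]$, see \cite[Theorem 2.2]{CHW}. For $I$ we take
the fibre of the map induced by $C \to C/I$.\\
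(d) The operator $[z]$ replaces $a_0$ by $z a_0$ in the above chains.
\end{proof}

\begin{lem}\label{lem:2.2}
Let $I \subset C$ be as in Lemma \ref{lem:2.1}.c. Let $A$ be a finite unital $C$-algebra which is
Azumaya over the complement of $V(I)$. Then $e_* (I) \to e_* (IA)$ is bijective.
\end{lem}
\begin{proof}
First we fix $f \in C$ and consider finite unital $C_f$-algebras $B$. A \emph{small model} of $B$ is a
finitely generated $C$-submodule $\Lambda \subset B$ with $\Lambda_f = B$ and
$\Lambda \cdot \Lambda \subset f \Lambda$. Any finitely generated $C$-submodule that spans $B$ over
$C_f$ becomes a small model after multiplication by a high power of $f$. In particular any two small
models contain a third.

Let $\Lambda' \subset \Lambda$ be small models. For large $m$, $f^m \Lambda$ is an ideal in both, with
nilpotent quotients. By Lemma \ref{lem:2.1}.a, $e_* (\Lambda') \to e_* (\Lambda)$ is bijective. Hence
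$e^f_* (B) := e_* (\Lambda)$ is well defined. It is functorial for all $C_f$-algebra homomorphisms,
unital or not. It preserves finite products and sends corner embeddings to isomorphisms.

Conjugation by a unit $b \in B$ acts trivially on $e^f_* (B)$. Indeed, conjugation by
$\mr{diag}(b,1)$ fixes the lower corner of $M_2 (B)$, so it acts trivially on $e^f_* (M_2 (B))$, and on
the upper corner it restricts to conjugation by $b$. It follows that the $N$ corner embeddings
$B \to M_N (B)$ induce the same isomorphism, and that the diagonal embedding induces $N$ times that
isomorphism.

Now we prove the lemma by noetherian induction, so we assume it for all proper quotients of $C$.
By nil-invariance we may suppose that $C$ is reduced, and also that $I \neq 0$. Choose a nonzero
$f \in I$ such that $C_f$ is a domain and $A_f$ is free over $C_f$, say of rank $N$. Consider the
inclusion $\iota : C_f \to A_f$ and the regular representation $\rho : A_f \to M_N (C_f)$. Then
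$\rho \circ \iota$ is the diagonal embedding. By the Skolem--Noether theorem,
$M_N (\iota) \circ \rho : A_f \to M_N (A_f)$ is conjugate to the diagonal embedding over the quotient
field of $C_f$. After replacing $f$ by a multiple, that holds over $C_f$ itself. Both compositions
induce multiplication by $N$, so $e^f_* (\iota)$ is bijective.

The images of $fC$ in $C_f$ and of $fA$ in $A_f$ are small models. The first of these maps is
injective. The kernel of the second lies in $fA$ and is killed by a power of $f$, so it is nilpotent.
Thus $e_* (fC) \to e_* (fA)$ is bijective. So is $e_* (I/fC) \to e_* (IA/fA)$, by the induction
hypothesis. We conclude with the five lemma.
\end{proof}

\subsection{The stratification by dimension} \

Let $R$ be a finitely generated commutative $k$-algebra and let $A$ be a finite unital $R$-algebra.
We recall the standard filtration from \cite{KNS}. Let $J_r$ be the intersection of the annihilators
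of the simple $A$-modules of dimension at most $r$. Then $J_0 = A$, and $J_r$ is nilpotent for large $r$.

The centre $C_r$ of $A_r = A / J_r$ is finite over $R$. Let $I_r \subset C_r$ be the ideal generated
by the values of the central polynomials for $r \times r$-matrices without constant term. A simple
$A_r$-module is killed by $I_r$ precisely when it has dimension less than $r$. Hence $J_{r-1} / J_r$
contains $I_r A_r$, with nilpotent quotient. By the Artin--Procesi theorem $A_r$ is Azumaya over
\[
U_r := \Spec C_r \setminus V(I_r) .
\]
The closed points of $U_r$ are the simple $A$-modules of dimension $r$.

\begin{thm}\label{thm:2.3}
Suppose that $A$ has finite global dimension. There is a convergent spectral sequence of $R$-modules
\[
E^1_{r,n} = \bigoplus\nolimits_p H^{p-n}_c (U_r,\Omega^p) \; \Longrightarrow \; HH_n (A) .
\]
Its differentials raise $r$ and lower $n$ by one. It is equivariant for the $R$-algebra
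automorphisms of $A$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:2.1}.a the finite filtration $(J_r)$ gives a spectral sequence from the groups
$e_n (J_{r-1}/J_r)$ to $e_n (A)$. By Lemma \ref{lem:2.1}.b the abutment is $HH_n (A)$. Nil-invariance
and Lemmas \ref{lem:2.2} and \ref{lem:2.1}.c give
\[
e_n (J_{r-1}/J_r) \cong e_n (I_r A_r) \cong e_n (I_r) \cong
\bigoplus\nolimits_p H^{p-n}_c (U_r,\Omega^p) .
\]
All the maps involved commute with $R$-algebra automorphisms and with the operators $[z]$.
By Lemma \ref{lem:2.1}.d this makes the spectral sequence $R$-linear.
\end{proof}

Notice that the quotients $A_r$ need not have finite global dimension. The hypothesis is only used to
identify the abutment.

\section{Homologically homogeneous orders}
\label{sec:orders}

Let $A$ be a prime unital $k$-algebra, finite over its finitely generated centre $C$. One calls $A$
\emph{homologically homogeneous} of dimension $d$ if all its simple modules have projective dimension
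$d$. We assume that throughout this section. By \cite[Theorem 1.1 and \S 2]{SVdB}:
\begin{itemize}
\item $C$ is normal of dimension $d$ and has rational singularities;
\item $A$ has global dimension $d$ and is Cohen--Macaulay over $C$;
\item $A_{\mf p}$ is hereditary for every prime $\mf p \subset C$ of height one;
\item $\omega_A := \Hom_C (A,\omega_C)$ is an invertible $A$-bimodule.
\end{itemize}
The $C$-modules $HH_n (A)$ and $HH^n (A)$ are finitely generated, because
$A^e = A \otimes A^{\mr{op}}$ is finite over $C \otimes C$. They commute with localization and with
\'etale base change on $C$. That is the usual consequence of flatness and of the fact that the
diagonal of an \'etale extension is open and closed \cite{WeGe}.

Let $Q$ be the quotient field of $C$. As $A_Q$ is central simple, Galois descent and Morita invariance
give an algebra isomorphism $HH^* (A_Q) \cong \bigwedge^* \mr{Der}_k (Q)$. For the same reasons the
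inclusion $Q \to A_Q$ induces an isomorphism $\Omega^*_Q \cong HH_* (A_Q)$. In this way we regard
$HH^* (A) / \tors$ and $HH_* (A) / \tors$ as modules of rational polyvector fields and of rational
forms.

\begin{lem}\label{lem:3.1}
Let $\mf p \subset C$ be a prime of height one, with local parameter $t$. Let $m$ be the number of
simple $A$-modules over a general point of $V(\mf p)$.
\enuma{
\item $HH_j (A)_{\mf p} / \tors = \Omega^j_{C_{\mf p}}$.
\item $HH^n (A)_{\mf p}$ is torsion-free. It equals $\bigwedge^n T_{C_{\mf p}}$ if $m = 1$, and
$\bigwedge^n T_{C_{\mf p}} (-\log t)$ if $m > 1$.
\item Let $J$ be the radical of $A_{\mf p}$. Then $J^m = t A_{\mf p}$, and the reduced trace identifies
$(\omega_A)_{\mf p}$ with $J^{1-m} \otimes \omega_{C_{\mf p}}$. Tensoring with $\omega_A$ permutes the
$m$ simple modules cyclically.
}
\end{lem}
\begin{proof}
The algebra $A_Q$ splits over the strict henselization of $C_{\mf p}$. By the structure theorem for
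hereditary orders \cite[Theorem 39.14]{Rei}, $A$ is therefore Morita equivalent, \'etale locally near
$\mf p$, to $C' \rtimes \mu_m$ with $C' = C [t^{1/m}]$. Part (c) holds for that standard order, so for $A$.

For a finite group $\Gamma$ acting on a smooth affine variety $V$ one has \cite{DoEt,NeSc}
\begin{align*}
HH_* (k[V] \rtimes \Gamma) & = \Big( \bigoplus\nolimits_{g} \Omega^* (V^g) \Big)^\Gamma , \\
HH^* (k[V] \rtimes \Gamma) & = \Big( \bigoplus\nolimits_{g} H^0 \big( V^g,
\textstyle{\bigwedge}^{* - \mr{codim}\, V^g} T_{V^g} \otimes \det N_g \big) \Big)^\Gamma ,
\end{align*}
where $N_g$ is the normal bundle of $V^g$. We apply this to $C' \rtimes \mu_m$. The terms with
$g \neq 1$ are torsion in homology. In cohomology they vanish, because $\mu_m$ acts trivially on $V^g$
and nontrivially on $N_g$. For $g = 1$, the invariant forms are the forms on $\Spec C$. When $m > 1$,
the invariant polyvector fields are the logarithmic ones.
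\end{proof}

Let $\Omega^{[j]}_C$ be the module of $j$-forms on the smooth locus of $\Spec C$. It is reflexive.

\begin{thm}\label{thm:3.2}
$HH_j (A) / \tors = \Omega^{[j]}_C$, and the quotient map has a $C$-linear section.
\end{thm}
\begin{proof}
The inclusion $\subset$ follows from Lemma \ref{lem:3.1}.a. On a variety with rational singularities,
restriction to the smooth locus is a bijection
\[
H^0_\cdh (\Spec C, \Omega^j) \longrightarrow \Omega^{[j]}_C .
\]
This is \cite[Corollary 1.12]{KeSc}, combined with the equality of cdh-forms and h-forms \cite{HuJo}.
It is stated over $\C$, and it descends to $k$. With Lemma \ref{lem:2.1} we obtain a map
\[
s : \Omega^{[j]}_C \hookrightarrow e_j (C) \longrightarrow e_j (A) \cong HH_j (A) .
\]
It is additive and commutes with all $[z]$, so it is $C$-linear. Choose $f \neq 0$ such that $C_f$ is
smooth. By naturality the localization of $s$ at $f$ is the map
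$\Omega^j_{C_f} = HH_j (C_f) \to HH_j (A_f)$ induced by the inclusion. Hence $s(\alpha)$ maps to
$\alpha$ in $HH_j (A_Q) = \Omega^j_Q$.
\end{proof}

\begin{prop}\label{prop:3.3}
There is an isomorphism of $C$-modules $HH^n (A) \cong HH_{d-n} (A,\omega_A^{-1})$.
\end{prop}
\begin{proof}
The simple $A^e$-modules are tensor products of simple modules, so $A^e$ has finite global dimension.
The rigid dualizing complex of the finite $C$-algebra $A$ is
$\mc R = R\Hom_C (A,\omega_C [d]) = \omega_A [d]$, see \cite[\S 5]{Yek}. Rigidity says that
\[
\mc R \cong R\Hom_{A^e} (A, \mc R \otimes \mc R) \cong
\mc R \otimes_A R\Hom_{A^e} (A,A^e) \otimes_A \mc R .
\]
Thus $R\Hom_{A^e} (A,A^e) \cong \omega_A^{-1} [-d]$, and we can apply Van den Bergh duality
\cite[Theorem 1]{VdB}. That duality is natural in the coefficient bimodule, hence $C$-linear.
\end{proof}

\section{Bernstein blocks and their double covers}
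\label{sec:blocks}

\begin{lem}\label{lem:4.1}
\enuma{
\item $H = H_0 \otimes_k \C$ for a homologically homogeneous $k$-algebra $H_0$ of dimension $d$.
\item Put $\omega = \Hom_Z (H,\omega_Z)$. For every irreducible $\pi \in \Rep (G)^{\mf s}$ we have
$\omega \otimes_H \pi^K \cong \hat \pi^K$.
}
\end{lem}
\begin{proof}
We use the duality theorem of Schneider--Stuhler \cite{ScSt}, in the form of \cite{NoPr}. It says that,
for irreducible $\pi,\pi' \in \Rep (G)^{\mf s}$, $\Ext^i_G (\pi,\pi')$ vanishes for $i > d$, and that
\begin{equation}\label{eq:4.1}
\Ext^d_G (\pi,\pi') \neq 0 \quad \Longleftrightarrow \quad \pi' \cong \hat \pi .
\end{equation}
(a) The algebra $H$ is finite over its centre $Z$ \cite{BeDe}. It is Morita equivalent to the
endomorphism algebra studied in \cite{Sol1}. That algebra is torsion-free over $Z$, and by
\cite[Theorem A]{Sol1} its generic fibre is a twisted crossed product of a field with a finite group
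acting faithfully. So $H$ is prime. By the duality theorem its simple modules have projective
dimension $d$.

The algebra $\mc H (G,K)$ is defined over $\Q$. Its central idempotents are defined over $k$, because a
connected $k$-scheme remains connected over $\C$. This provides $H_0$, and the above properties descend
from $\C$ to $k$.\\
(b) Let $V, V'$ be simple $H$-modules. As $H$ is Cohen--Macaulay,
\[
\Ext^d_H (V,\omega) \cong \Ext^d_Z (V,\omega_Z) \cong V^* .
\]
As $\omega$ is invertible, this gives $\Ext^d_H (V,H) \cong (\omega \otimes_H V)^*$. The functor
$\Ext^d_H (V,-)$ is right exact, so
\[
\Ext^d_H (V,V') \cong (\omega \otimes_H V)^* \otimes_H V' \cong \Hom_H (V', \omega \otimes_H V)^* .
\]
Now compare with \eqref{eq:4.1}.
\end{proof}

The results of Sections \ref{sec:excision} and \ref{sec:orders} are stable under the extension of
scalars from $k$ to $\C$. We will apply them to complex algebras that are defined over $k$.

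\begin{lem}\label{lem:4.2}
Let $v$ be a nonzero translation invariant $d$-form on $\mc O$.
\enuma{
\item Over a general point of a prime divisor of $Y$ there are two irreducible representations if the
divisor lies in $D$, and otherwise there is one.
\item $\theta = \mu \, v^{\otimes 2}$ descends to a rational section of $(\Omega^d_Y)^{\otimes 2}$,
with divisor $-D$.
\item Embed $\omega$ in $H \otimes_Z \Omega^d_{\C (Y)}$ by means of the reduced trace. Then
$\omega \otimes_H \omega = \theta H$.
}
\end{lem}
\begin{proof}
The function $\mu$ is $W$-invariant. By the explicit formula for its corank one factors
\cite[\S 3]{Sol1}, its zeros are double and lie along mirrors. Its poles are simple and contain no
unitary points, so they are not mirrors.

(a) Let $\sigma'$ be a general point of a prime divisor of $\mc O$. If the divisor is not a mirror,
$\sigma'$ has trivial stabilizer in $W$. Then $i_M^G \sigma'$ is multiplicity-free, and it is reducible
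exactly when $\mu$ has a pole at $\sigma'$ \cite[\S 5.4]{Sil2}. On a mirror the unitary points are
Zariski dense, so we may take $\sigma'$ unitary, with a stabilizer of order two. By the Knapp--Stein
theorem \cite{Sil1}, $i_M^G \sigma'$ is irreducible if $\mu (\sigma') = 0$, and otherwise it is a sum of
two inequivalent irreducible representations.

So the number $m$ from Lemma \ref{lem:3.1} exceeds one exactly along $D$. Since Aubert duality is an
involution, Lemmas \ref{lem:3.1}.c and \ref{lem:4.1}.b show that $m \leq 2$.\\
(b) The group $W$ acts on $v$ by signs, so $\theta$ is $W$-invariant. In codimension one the map
$\mc O \to Y$ ramifies only along the mirrors, with index two. Hence $v^{\otimes 2}$ has simple poles
along the images of the mirrors, and no other zeros or poles. A double zero of $\mu$ along a mirror
becomes a simple zero on $Y$, which cancels that pole. What remains is $-D$.\\
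(c) Both sides are projective $H$-modules, hence reflexive $Z$-modules, inside
$H \otimes_Z (\Omega^d_{\C (Y)})^{\otimes 2}$. By Lemma \ref{lem:3.1}.c and parts (a) and (b), they
agree at all primes of height one.
\end{proof}

The divisor $D$ is defined over $k$, by Lemma \ref{lem:4.2}.a. A divisor class over $k$ that becomes
trivial over $\C$ is itself trivial. So after multiplying $\theta$ by a unit of $Z$, we may assume that
it is defined over $k$. We make $\C (Y) \oplus \Omega^d_{\C (Y)}$ into a quadratic algebra by
$\eta \cdot \eta' = (\eta \otimes \eta') / \theta$. By Lemma \ref{lem:4.2}.c,
\[
\hat H := H \oplus \omega \; \subset \; H \otimes_Z \big( \C (Y) \oplus \Omega^d_{\C (Y)} \big)
\]
is a subalgebra. It is defined over $k$, and it is $\Z/2\Z$-graded with $\omega \cdot \omega = H$.
Let $\epsilon$ be the automorphism which is $1$ on $H$ and $-1$ on $\omega$. We denote the centre of
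$\hat H$ by $\hat Z$. Its spectrum $\hat Y$ is a double cover of $Y$, ramified along $D$.

\begin{lem}\label{lem:4.3}
\enuma{
\item The simple $\hat H$-modules that are not fixed by $\epsilon$ are those whose restriction to $H$
is simple. They map two-to-one onto the self-dual irreducible representations in $\Rep (G)^{\mf s}$.
\item Either $\hat H$ is homologically homogeneous of dimension $d$, or $\hat H \cong H \times H$.
}
\end{lem}
\begin{proof}
(a) Every simple $\hat H$-module is a summand of $\hat H \otimes_H V = V \oplus (\omega \otimes_H V)$,
for some simple $H$-module $V$. If $\omega \otimes_H V \not\cong V$, this induced module is simple and
fixed by $\epsilon$. Otherwise, by Schur's lemma, exactly two isomorphisms
$\pm \iota : \omega \otimes_H V \to V$ make $V$ into an $\hat H$-module. These two modules are
inequivalent and are exchanged by $\epsilon$. Now apply Lemma \ref{lem:4.1}.b.\\
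(b) The algebra $\hat H$ is projective over $H$, and every $\hat H$-module is a summand of the module
induced from its restriction. So restriction preserves projective dimensions, and all simple
$\hat H$-modules have projective dimension $d$. If the quadratic algebra is a field, $\hat H$ is prime.
If not, then $\theta = \eta^{\otimes 2}$ for a rational $d$-form $\eta$. In that case $D = 0$,
$\omega = \eta H$ and $\hat H \cong H \times H$.
\end{proof}

\section{Description of the derived centre}
\label{sec:centre}

A superscript $-$ denotes the $(-1)$-eigenspace of $\epsilon$.

\begin{prop}\label{prop:5.1}
There is an isomorphism of $Z$-modules $HH^n (\mf s) \cong HH_{d-n} (\hat H)^-$.
In particular $HH^n (\mf s) = 0$ for $n > d$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:3.3} and Lemma \ref{lem:4.2}.c, $HH^n (\mf s) \cong HH_{d-n} (H,\omega)$.
Consider
\[
B = \begin{pmatrix} H & \omega \\ \omega & H \end{pmatrix} \subset M_2 (\hat H)
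\qquad \text{and} \qquad w = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} .
\]
Then $M_2 (\hat H) = B \rtimes \langle w \rangle$. The grading automorphism of this crossed product
differs from $\epsilon$ by an inner automorphism, so the two act in the same way on Hochschild homology.
The decomposition of the homology of a crossed product according to conjugacy classes now shows that
$HH_* (\hat H)^-$ is the space of $w$-coinvariants in $HH_* (B, Bw)$.

A group element $g$ acts trivially on $HH_* (B,Bg)$, because the twisted Connes operator is a homotopy
between that action and the identity \cite{GeJo}. Finally, $B$ is Morita equivalent to its corner $H$,
and $Bw$ corresponds to $\omega$. Hence $HH_* (\hat H)^- \cong HH_* (H,\omega)$.
\end{proof}

\begin{thm}\label{thm:5.2}
\enuma{
\item Localization at the generic point of $Y$ is a surjective homomorphism of graded $Z$-algebras
$HH^* (\mf s) \to \mc T^* (Y,D)$. It has a $Z$-linear section.
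\item Its kernel $HH^* (\mf s)_\tors$ is supported in codimension at least two.
\item $HH^1 (\mf s) = \mc T^1 (Y,D)$.
}
\end{thm}
\begin{proof}
(a) By Lemma \ref{lem:4.3}.b we may apply Theorem \ref{thm:3.2} to $\hat H$, or to its two factors.
It says that $HH_j (\hat H) / \tors = \Omega^{[j]}_{\hat Z}$, and that the quotient map splits. We
average the section over $\{1,\epsilon\}$ and take $(-1)$-eigenspaces. With Proposition \ref{prop:5.1}
we find
\begin{equation}\label{eq:5.1}
HH^n (\mf s) \cong \big( \Omega^{[d-n]}_{\hat Z} \big)^- \oplus HH^n (\mf s)_\tors .
\end{equation}
A reflexive $\hat Z$-module is reflexive over $Z$, because $\hat Y \to Y$ is a finite surjection of
normal schemes of pure dimension $d$. Hence $HH^n (\mf s) / \tors$ is a reflexive $Z$-module. So it is
the intersection, inside $\bigwedge^n \mr{Der}\, \C (Y)$, of its localizations at the primes of height
one. By Lemmas \ref{lem:3.1}.b and \ref{lem:4.2}.a that intersection is $\mc T^n (Y,D)$.\\
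(b) This is Lemma \ref{lem:3.1}.b.\\
(c) Let $\delta$ be a derivation of $H$ whose class is torsion. Then $\delta = [a,-]$ for a unique
$a \in H \otimes_Z \C (Y)$ of reduced trace zero. Let $\mf p \subset Z$ be a prime of height one. By
part (b), $\delta = [a_{\mf p},-]$ for some $a_{\mf p} \in H_{\mf p}$. The reduced trace of $a_{\mf p}$
lies in the normal ring $Z_{\mf p}$, so we may arrange that it is zero. Then $a = a_{\mf p}$. As $H$ is
reflexive, $a \in H$. Thus $HH^1 (\mf s)$ is torsion-free, and part (a) finishes the proof.
\end{proof}

Let $U_r$ be the variety of simple $\hat H$-modules of dimension $r$, and let $\hat X_r \subset U_r$
be the open subset on which $\epsilon$ acts freely. By Lemma \ref{lem:4.3}.a, the points of
$X_r := \hat X_r / \epsilon$ are the self-dual irreducible $\pi \in \Rep (G)^{\mf s}$ with
$\dim \pi^K = r$.

\begin{thm}\label{thm:5.3}
There is a convergent spectral sequence of finitely generated $Z$-modules
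\[
E_1^{r,n} = \bigoplus\nolimits_p H_c^{p+n-d} (\hat X_r,\Omega^p)^-
\; \Longrightarrow \; HH^n (\mf s) ,
\]
whose differentials raise $r$, and raise $n$ by one.
\end{thm}
\begin{proof}
By Lemma \ref{lem:4.3}.b, $\hat H$ has finite global dimension. We apply Theorem \ref{thm:2.3} to it
with $R = Z$, and we take the $(-1)$-eigenspace of $\epsilon$. By Proposition \ref{prop:5.1} the abutment
in homological degree $d-n$ is $HH^n (\mf s)$. On the closed subset $U_r \setminus \hat X_r$ the
involution $\epsilon$ is the identity, so $H^*_c (U_r \setminus \hat X_r,\Omega^p)^- = 0$. The long exact
sequence for this closed subset gives $H^*_c (U_r,\Omega^p)^- = H^*_c (\hat X_r,\Omega^p)^-$.
\end{proof}

\begin{ex}
For the Iwahori block of $SL_2$, $Z = \C [t]$ and $D$ is the zero set of a quadratic polynomial $f$.
Over both points of $D$ the Aubert involution exchanges the two irreducible representations. So the
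self-dual locus is $Y \setminus D$, and $\hat Y$ is the curve $z^2 = f(t)$. The nonzero terms in Theorem
\ref{thm:5.3} are $Z \, \textup{d}t / z$ for $n = 0$ and $Z z$ for $n = 1$. In Theorem \ref{thm:5.2}
they appear as $Z$ and $Z f \partial_t$.
\end{ex}

\section{Self-dual representations and torsion}
\label{sec:selfdual}

For $y \in Y$, let $\mc R_y$ be the $\Q$-vector space with as basis the irreducible $G$-representations
with cuspidal support $y$. As in \cite{BDK}, we filter it by the subspaces $F^j_y$ spanned by the
classes $i_L^G \tau \in \mc R_y$ with $\tau$ irreducible and $\dim A_L \geq j$.

\begin{thm}\label{thm:6.1}
\enuma{
\item $n(y) = \sum_j (-1)^{d-j} \dim (F^j_y / F^{j+1}_y)$.
\item Consider the groups $GL_N$ for all $N \geq 0$, and introduce a variable $x_\rho$ for every
irreducible supercuspidal representation $\rho$ of one of the groups with $N \geq 1$. Then
\[
\sum\nolimits_y n(y) \, x^y = \prod\nolimits_\Delta \big( 1 + (-1)^{|\Delta|} x^\Delta \big)^{-1} ,
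\]
where $\Delta$ runs over Zelevinsky's segments, $|\Delta|$ is the number of elements of $\Delta$ and
$x^\Delta = \prod_{\rho \in \Delta} x_\rho$.
}
\end{thm}
\begin{proof}
(a) Put $\mathbb D_G = \sum_L (-1)^{\dim A_L} i_L^G r_L^G$, a sum over the standard Levi subgroups. By
\cite[Th\'eor\`eme 1.7 and Corollaire 3.9]{Aub}, $\mathbb D_G \, i_L^G = i_L^G \, \mathbb D_L$ and
$\mathbb D_G \pi = (-1)^d \hat \pi$ for irreducible $\pi \in \Rep (G)^{\mf s}$. The second formula shows
that the trace of $\mathbb D_G$ on $\mc R_y$ is $(-1)^d n(y)$. Modulo properly induced representations
$\mathbb D_L$ is multiplication by $(-1)^{\dim A_L}$. With the first formula we see that $\mathbb D_G$
preserves $F^j_y$ and acts on $F^j_y / F^{j+1}_y$ as $(-1)^j$. Compare the two expressions for the trace.\\
(b) Under parabolic induction, the sum of the Grothendieck groups of the $GL_N$ is a polynomial ring on
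generators indexed by the segments \cite[Corollary 7.5]{Zel}. The filtration $F^j$ is the filtration
by powers of the augmentation ideal. So $\dim (F^j_y / F^{j+1}_y)$ is the number of multisegments with
support $y$ that consist of $j$ segments. For such a multisegment $d - j = \sum_\Delta (|\Delta| - 1)$.
Now sum part (a) over $y$.
\end{proof}

\begin{thm}\label{thm:6.2}
Let $y \in Y$, with residue field $\C_y$. Put $c(y) = 1$ if $\hat Y$ has two points over $y$, and
$c(y) = 0$ otherwise. In particular $c(y) = 0$ for $y \in D$. Then
\[
\dim \big( HH^d (\mf s)_\tors \otimes_Z \C_y \big) \; \geq \; n(y) - c(y) .
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:5.1}, $HH^d (\mf s) \cong (\hat H / [\hat H,\hat H])^-$. The inclusion of the
centre and the reduced trace decompose this module as $\hat Z^- \oplus HH^d (\mf s)_\tors$.

A self-dual $\pi$ over $y$ has two extensions $\pi_\pm$ to $\hat H$, by Lemma \ref{lem:4.3}.a. The
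functional $\mr{tr}\, \pi_+ - \mr{tr}\, \pi_-$ vanishes on $H$ and defines a $Z$-linear map
$HH^d (\mf s) \to \C_y$. Characters of inequivalent simple modules are linearly independent, so we
obtain $n(y)$ independent maps.

On $\hat Z^-$ each of them is a multiple of the evaluation at a point of $\hat Y$ over $y$. If there are
two such points, the two evaluations differ by a sign. If there is only one, it is fixed by $\epsilon$
and the evaluation is zero. Hence a subspace of dimension at least $n(y) - c(y)$ of our functionals
vanishes on $\hat Z^-$. That subspace restricts injectively to the torsion.
\end{proof}

\begin{ex}
Let $G = GL_{4a}$ and let $y$ consist of $a$ copies of $|\cdot|^{-1}$, $2a$ copies of the trivial
character and $a$ copies of $|\cdot|$. This point lies on $D$. A multisegment with support $y$ is
determined by its number $t \leq a$ of segments of length three, and by the numbers $i, j \leq a - t$ of
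its two kinds of segments of length two. By Theorem \ref{thm:6.1}.b,
\[
n(y) = \sum_{t=0}^a \Big( \sum_{i=0}^{a-t} (-1)^i \Big)^2 = \lfloor a/2 \rfloor + 1 .
\]
By Theorem \ref{thm:6.2}, the torsion in the top degree of the derived centre of the Iwahori block needs
at least $\lfloor a/2 \rfloor + 1$ generators. For $GL_4$ it is detected by the Speh representation made
from two copies of the Steinberg representation of $GL_2$.
\end{ex}

\end{document}
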